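\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\red}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title[Highest weight Harish-Chandra supermodules]
{Highest weight Harish-Chandra supermodules: short proofs of
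irreducibility and of the geometric realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Carmeli, Fioresi and
Varadarajan on highest weight Harish-Chandra supermodules. Their
irreducibility criterion is deduced from the PBW theorem and the
quadratic Casimir element, with no use of the description of the center
of $\cU(\fg)$, of a determinant formula or of the Jantzen filtration.
Their geometric realization is deduced from Taylor expansion at the
identity, the Peter--Weyl theorem and the Harish-Chandra decomposition
of an ordinary Lie group.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic discrete series originates in Harish-Chandra's papers
\cite{HC}, where $\fk$-finite highest weight modules are first studied
algebraically and then realized on holomorphic sections of homogeneous
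bundles (see \cite{FV} for an exposition). Carmeli, Fioresi and
Varadarajan \cite{CFV} extended both steps to basic Lie superalgebras.
Our aim is to prove their two main results, Theorems 1.1 and 1.2 of
\cite{CFV}, by more elementary means.

Let $\fg\neq A(n,n)$ be a complex basic classical Lie superalgebra with
real form $\fg_r$. Let $\fg_{r,0}=\fk_r\oplus\fp_{r,0}$ be a Cartan
decomposition, with the center of $\fg_{r,0}$ placed in $\fk_r$, and
suppose that $\fk_r$ contains a Cartan subalgebra $\fh_r$ of
$\fg_{r,0}$. Omitting the index $r$ means complexifying. The roots of
$\fk$ are called compact, and all other roots non-compact. Fix a
positive system $P=P_k\cup P_n$, split accordingly, and put
$\fp^\pm=\sum_{\gamma\in P_n}\fg_{\pm\gamma}$. We assume that $P$ is
\emph{admissible}: $\fq=\fk\oplus\fp^+$ is a subsuperalgebra having
$\fp^+$ as an ideal.

Let $\rho$ be half the sum of the even positive roots minus half the
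sum of the odd ones. Define $h_\gamma\in\fh$ by
$\nu(h_\gamma)=(\nu,\gamma)$, and let
$H_\gamma=2h_\gamma/(\gamma,\gamma)$ if $(\gamma,\gamma)\ne0$. For
isotropic $\gamma$, let $H_\gamma$ be any nonzero multiple of
$h_\gamma$. Highest weight generators are taken to be even. The
infinitesimal result is the following.

\begin{theorem}\label{A}
Let $\lambda\in\fh^*$ satisfy $\lambda(H_\alpha)\in\Z_{\ge0}$ for
$\alpha\in P_k$. Let $F$ be the irreducible $\fk$-module of highest
weight $\lambda$, with $\fp^+$ acting by zero, and put
$U^\lambda=\cU(\fg)\otimes_{\cU(\fq)}F$.
\begin{enumerate}
\item $U^\lambda$ is a Harish-Chandra supermodule of highest weight
$\lambda$, and every such supermodule is a quotient of it.
\item $U^\lambda$ has exactly one irreducible quotient. Up to
isomorphism, there is no other irreducible Harish-Chandra supermodule
of highest weight $\lambda$.
\item $U^\lambda$ is irreducible if $(\lambda+\rho)(H_\gamma)\le0$ for
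all $\gamma\in P_n$, with strict inequality for isotropic $\gamma$.
\end{enumerate}
\end{theorem}

The difficulty lies in (3), for which we know of two earlier proofs.
The one in \cite{CFV} rests on the description of the center of
$\cU(\fg)$ due to Kac and Gorelik \cite{Ka2,Go}. The other is a
consequence of the determinant formula of Oshima and Yamazaki
\cite{OY}, which extends that of Jantzen \cite{Ja} and even yields
necessary and sufficient conditions (see also Jiang \cite{Ji}). That
formula is proved in three steps: one finds the leading term, locates
the possible zeros, and computes multiplicities with the Jantzen
filtration.

We borrow the first two steps, which are elementary and go back to
Shapovalov \cite{Sh}, Jantzen, and Kac--Kazhdan \cite{KK}. Our
observation is that the third can be avoided. We replace $F$ by a Verma
module of $\fk$, and the contravariant form by the canonical map from
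parabolic induction to coinduction. The highest weight can then move in
all of $\fh^*$, and not only along the characters of $\fk$, so the
leading term identifies the direction of each linear factor as a
non-compact root. We return to $F$ by noting that surjectivity passes
to quotients.

For the global result, let $G$ be a connected complex Lie supergroup
with Lie superalgebra $\fg$. Let $G_r,K_r,K,B^+,N^-$ be the connected
subsupergroups belonging to $\fg_r,\fk_r,\fk,\fb^+,\fn^-$, where
$\fn^\pm=\sum_{\alpha\in P}\fg_{\pm\alpha}$ and $\fb^+=\fh\oplus\fn^+$.
As in \cite{CFV}, the roots are taken to be imaginary on $\fh_r$. Let
$\chi$ be a character of $B^+$, written
$\chi(\exp H)=e^{-\lambda(H)}$ for $H\in\fh$. Denote by
$L^\chi(G_rB^+)$ the space of holomorphic superfunctions on $G_rB^+$
with $f(gb)=\chi(b)^{-1}f(g)$, and by $\ell$ the left action on it. A
section over the big cell $\Gamma=N^-B^+$ is called \emph{polynomial}
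if its restriction to $N^-$ is polynomial in exponential coordinates.
The section which restricts to $1$ is written $1^\sim$, and we put
$\cP^\sim_\lambda=\ell(\cU(\fg))1^\sim$.

\begin{theorem}\label{B}
Suppose that some element of $L^\chi(G_rB^+)$ has nonzero reduced part.
\begin{enumerate}
\item $1^\sim$ continues analytically to a section
$\psi\in L^\chi(G_rB^+)$.
\item The closure $F^{11}$ of $\ell(\cU(\fg))\psi$ is a Fr\'echet
$G_r$-supermodule with finite $K_r$-multiplicities. Its $K_r$-finite
part is $\ell(\cU(\fg))\psi$. Analytic continuation identifies this
part with $\cP^\sim_\lambda$, which consists of polynomial sections.
\item The $K_r$-finite part is the irreducible module $\pi_{-\lambda}$
of lowest weight $-\lambda$, and $\lambda(H_\alpha)\in\Z_{\ge0}$ for
$\alpha\in P_k$.
\item Relative to $-P$, it is the irreducible Harish-Chandra
supermodule of highest weight $-\lambda$.
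\end{enumerate}
Conversely, suppose that $\lambda(H_\alpha)\in\Z_{\ge0}$ for
$\alpha\in P_k$ and that $\lambda$ is $K$-integrable, that is, $F$
integrates to $K$. Then some element of $L^\chi(G_rB^+)$ has nonzero
reduced part.
\end{theorem}

\begin{remark}
We have fixed two points of notation in the statement of \cite{CFV}.
First, that paper writes $\chi=e^{\lambda}$. With the rule
$f(gb)=\chi(b)^{-1}f(g)$ this would give $1^\sim$ the weight
$+\lambda$, so its conclusions require the sign chosen above. Second,
$\cP_\lambda^\sim$ has to mean the polynomial sections generated by
$1^\sim$, which is the space obtained in the proof given there. The
space of all polynomial sections is not $\fk$-finite when
$P_k\neq\emptyset$, since its weights are not stable under the Weyl
group of $\fk$.
\end{remark}

The pairing of sections with a Verma module, the averaging over a torus
and the use of matrix coefficients all come from \cite{HC,CFV}. We
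shorten the argument by describing $F^{11}$ from the start as the
solution space of left invariant differential equations, an idea
familiar for ordinary groups (see \cite{DES}). It is then visibly
closed and invariant. We need no analytic vectors, no approximation by
polynomials, no comparison of spectra on different open sets and no
Harish-Chandra decomposition of the supergroup. No result of \cite{CFV}
is used below.

\section{The infinitesimal theory}

In this section we recall the structure theory that we need and prove
Theorem \ref{A}.

\subsection{Basic Lie superalgebras and admissible systems}

Besides the PBW theorem, we use the following standard facts
\cite{Ka1,Mu}.
\begin{itemize}
\item The root spaces are one-dimensional and the form on $\fh^*$ is
nondegenerate. For $\alpha\in P$ there are $x_\alpha\in\fg_\alpha$ and
$y_\alpha\in\fg_{-\alpha}$ with $[x_\alpha,y_\alpha]=h_\alpha$.
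\item The simple roots are a basis of $\fh^*$, and $P$ lies in the set
$Q^+$ of their nonnegative integral combinations.
\item The quadratic Casimir element is central in $\cU(\fg)$. It
multiplies a vector of weight $\mu$ killed by $\fn^+$ by
$(\mu+2\rho,\mu)$.
\end{itemize}

Let $H_0\in\fh$ be the element on which all simple roots equal $1$, so
that $\sigma(H_0)$ is the height of $\sigma\in Q^+$. Put
$Z=\sum_{s\in W_k}sH_0$, where $W_k$ is the Weyl group of $\fk$. Then
$Z$ is $W_k$-invariant. Also $W_k$ permutes $P_n$, the set of weights
of the $\fk$-module $\fp^+$. Hence
\[
\alpha(Z)=0\quad(\alpha\in P_k),\qquad
\gamma(Z)\in\Z_{>0}\quad(\gamma\in P_n).
\]
Let $V$ be a highest weight module with generator $v$ of weight $\nu$.
Its \emph{level} $d$ is the eigenspace $V[d]$ of $Z$ for the eigenvalue
$\nu(Z)-d$. Thus $V=\bigoplus_{d\ge0}V[d]$ and $V[0]=\cU(\fk)v$. The
level is preserved by $\fk$, lowered by $\fp^+$ and raised by $\fp^-$.

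\subsection{Harish-Chandra modules}

A \emph{Harish-Chandra supermodule} is a finitely generated
$\fg$-module which is a direct sum of finite dimensional irreducible
$\fk$-modules, each occurring finitely often. The first two assertions
of Theorem \ref{A} follow by the usual argument.

\begin{proof}[Proof of Theorem \ref{A}, (1) and (2)]
By PBW, $U^\lambda=\cU(\fp^-)\otimes F$. This is a module of highest
weight $\lambda$ with finite dimensional levels. Each level is
completely reducible under $\fk$, because $\fh$ acts diagonally. Each
$\fk$-type occurs in only one level, because $Z$ is central in $\fk$.
So $U^\lambda$ is a Harish-Chandra supermodule.

If $V$ is another one of highest weight $\lambda$, then
$V[0]=\cU(\fk)v$ is a finite dimensional highest weight $\fk$-module,
hence isomorphic to $F$. It is killed by $\fp^+$, so we obtain a
surjection $U^\lambda\to V$. Finally, no proper submodule of
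$U^\lambda$ has the weight $\lambda$, so the sum of all of them is
proper. Together with (1), this gives (2).
\end{proof}

\subsection{Irreducibility of the universal module}

For nonzero $\sigma\in Q^+$, consider the polynomial of degree one
\[
q_\sigma(\nu)=2(\nu+\rho,\sigma)-(\sigma,\sigma),\qquad \nu\in\fh^*.
\]
Suppose $\sigma=t\gamma$ with $\gamma\in P_n$. Comparing heights gives
$t>0$, and
\[
q_\sigma(\lambda)=
\begin{cases}
t(\gamma,\gamma)\big((\lambda+\rho)(H_\gamma)-t\big)
 &\text{if }(\gamma,\gamma)\ne0,\\
2t(\lambda+\rho,\gamma)&\text{if }(\gamma,\gamma)=0.
\end{cases}
\]
Under the hypothesis of Theorem \ref{A}(3) this is nonzero. It is
therefore enough to prove the following.

\begin{theorem}\label{irr}
If $q_\sigma(\lambda)\ne0$ for every nonzero $\sigma\in Q^+$
proportional to a root in $P_n$, then $U^\lambda$ is irreducible.
\end{theorem}

We use $I,J$ for multi-indices on $P_n$, with entries at most $1$ at
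odd roots, and $R,S$ for multi-indices on $P_k$. The corresponding
ordered monomials are $x^I,y^J,y^S$, and so on. Write
$|I|=\sum I_\gamma$ and $\wt I=\sum I_\gamma\gamma$, and likewise for
$R$. Fix $d\ge1$, and let $\cI_d$ be the finite set of all $I$ with
$(\wt I)(Z)=d$. For a highest weight module $V$, define
\[
\Phi_V\colon V[d]\longrightarrow\bigoplus_{I\in\cI_d}V[0],
\qquad w\longmapsto (x^Iw)_{I\in\cI_d}.
\]

Take for $V$ the Verma module $M(\nu)$, with $\nu\in\fh^*$ arbitrary.
The source of $\Phi_V$ has the basis $y^Jy^Sv$, $J\in\cI_d$. The target
has the basis consisting of the vectors $y^Rv$ placed in the summand
$I$. The matrix entries are
\[
a_{IR,JS}(\nu)=\text{the coefficient of $y^Rv$ in }x^Iy^Jy^Sv .
\]
They are polynomials in $\nu$, and they vanish unless
$\wt I+\wt R=\wt J+\wt S$. So the matrix is a direct sum of finite
square blocks, one for each $\eta\in Q^+$ with $\eta(Z)=d$. The rows
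and the columns of that block are both indexed by the pairs $(I,R)$
with $\wt I+\wt R=\eta$. Let $D_\eta(\nu)$ be its determinant.

\begin{lemma}\label{top}
The polynomial $D_\eta$ is nonzero. Up to a constant, its homogeneous
part of highest degree is a product of linear forms $(\nu,\gamma)$ with
$\gamma\in P_n$.
\end{lemma}

\begin{proof}
Give root vectors degree $1$ and elements of $\fh$ degree $2$. Bring
the word $x^Iy^Jy^S$ into PBW order: non-compact $y$'s, compact $y$'s,
elements of $\fh$, then $x$'s. Every bracket that arises lowers the
degree, except for $[x_\gamma,y_\gamma]=h_\gamma$, which preserves it.
So, modulo terms of lower degree and modulo $\cU(\fg)\fn^+$, the $y$'s
and $h$'s supercommute and $x_\gamma$ acts on them as
$h_\gamma\,\partial/\partial y_\gamma$. The result is zero unless
$I_\gamma\le J_\gamma$ for all $\gamma$, which for $I,J\in\cI_d$ forces
$I=J$. In that case it is
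$\pm y^S\prod_\gamma I_\gamma!\,h_\gamma^{I_\gamma}$. Applying the word
to $v$, we find
\[
a_{IR,JS}(\nu)=\pm\,\delta_{IJ}\delta_{RS}
\prod_{\gamma\in P_n}I_\gamma!\,(\nu,\gamma)^{I_\gamma}
+b_{IR,JS}(\nu),
\]
where the ordinary degree of the polynomial $b_{IR,JS}$ is strictly
less than
\[
\tfrac12\big(|I|-|R|\big)+\tfrac12\big(|J|+|S|\big).
\]
In each term of the determinant these bounds add up to
$\sum_{(I,R)}|I|$, since rows and columns have the same index set. Only
the product of the leading diagonal terms attains this degree.
\end{proof}

\begin{lemma}\label{zeros}
Every irreducible factor of $D_\eta$ is a constant multiple of some
$q_\sigma$.
\end{lemma}

\begin{proof}
Suppose $D_\eta(\nu)=0$, and choose $w\ne0$ of weight $\nu-\eta$ in the
kernel of $\Phi_{M(\nu)}$. Since
$\cU(\fn^+)=\cU(\fn^+\cap\fk)\,\cU(\fp^+)$, the part of $\cU(\fn^+)w$
of level $0$ is $\sum_{I\in\cI_d}\cU(\fn^+\cap\fk)x^Iw=0$. Choose a
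nonzero vector in $\cU(\fn^+)w$ of weight $\nu-\sigma$, with
$\sigma\in Q^+$ of least height. It is killed by $\fn^+$, and
$\sigma\neq0$. The Casimir element gives
$(\nu-\sigma+2\rho,\nu-\sigma)=(\nu+2\rho,\nu)$, that is,
$q_\sigma(\nu)=0$.

The height of $\sigma$ is at most that of $\eta$, so only finitely many
$\sigma$ can occur. The product of the corresponding $q_\sigma$
vanishes wherever $D_\eta$ does, and the Nullstellensatz gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
If $q_\sigma$ divides $D_\eta$, then $(\nu,\sigma)$ divides the highest
part of $D_\eta$. By Lemma \ref{top}, $\sigma$ is then proportional to
a root in $P_n$, so $q_\sigma(\lambda)\ne0$. Lemma \ref{zeros} now
shows that $D_\eta(\lambda)\ne0$ for every $\eta$. Hence
$\Phi_{M(\lambda)}$ is bijective.

The quotient map $M(\lambda)\to U^\lambda$ is onto in each level and
commutes with the $x^I$. Therefore $\Phi_{U^\lambda}$ is surjective.
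Its source and target both have dimension $|\cI_d|\dim F$, so it is
injective. This holds for every $d\ge1$.

A nonzero submodule of $U^\lambda$ is stable under $Z$, so it contains
a nonzero vector lying in a single level. By the injectivity just
proved, it contains a nonzero vector of $U^\lambda[0]=F$. Since $F$ is
irreducible and generates $U^\lambda$, the submodule is $U^\lambda$.
\end{proof}

\section{Preliminaries on supergeometry}

In this section we rewrite sections as families of ordinary holomorphic
functions. A tilde over a group or a function denotes its reduced part.

As in \cite{CFV}, $G$ is given by its super Harish-Chandra pair
$(\red G,\fg)$. Its structure sheaf is given by Koszul's formula (see
\cite{Ko}, and \cite{Vi,CF} for the holomorphic case):
\[
\cO_G(O)=\Hom_{\cU(\fg_0)}\big(\cU(\fg),\cO(O)\big),
\qquad O\subset\red G\text{ open}.
\]
Here maps of both parities are allowed, and $\fg_0$ acts on the
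ordinary holomorphic functions $\cO(O)$ by left invariant vector
fields. The reduced part of $f$ is its value on $1\in\cU(\fg)$. The
left invariant vector field $D_X$, $X\in\fg$, acts by
$(D_Xf)(u)=\pm f(uX)$, with the sign $+$ for even $X$.

Put $\Omega=\red{G_r}\red{B^+}$. This set is connected. It is open
because the conjugation defining $\fg_r$ exchanges $\fg_\alpha$ and
$\fg_{-\alpha}$, so that $\fg_{r,0}+\fb_0^+=\fg_0$. Extend $\lambda$ to
$\fb^+$ by zero on $\fn^+$. Since $B^+$ is connected, the condition
$f(gb)=\chi(b)^{-1}f(g)$ is equivalent to $D_Xf=\lambda(X)f$ for
$X\in\fb^+$, that is, to $f(uX)=\lambda(X)f(u)$. This says that $f$
factors through the Verma module $M=M(\lambda)=\cU(\fg)v$. Hence
\[
L^\chi(G_rB^+)=\cL(\Omega),\qquad\text{where }
\cL(O):=\Hom_{\fg_0}\big(M,\cO(O)\big),
\]
and $\red f=f(v)$. Similarly, the sections over $\Gamma$ form
$\cL(\red\Gamma)$.

In these terms, left translation by $a\in\red{G_r}$ on $\cL(\Omega)$
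and the left action of $X\in\fg$ on any $\cL(O)$ are
\begin{equation}\label{act}
\begin{aligned}
(\ell(a)f)(w)(g)&=f(w)(a^{-1}g),\\
(\ell(X)f)(w)(g)&=-(-1)^{|X||f|}f\big((\Ad(g^{-1})X)w\big)(g),
\end{aligned}
\end{equation}
for $w\in M$. The Fr\'echet topology of $\cL(\Omega)$ is that of
locally uniform convergence of each $f(w)$. The group $\red{G_r}$ acts
continuously, all vectors are smooth by Cauchy's estimates, and each
$\ell(X)$ is continuous. So every closed graded subspace stable under
\eqref{act} is a Fr\'echet $G_r$-supermodule.

\section{Representations of the supergroup}

We now prove Theorem \ref{B} by embedding $\cL(\Omega)$ in the dual of
$M$.

\subsection{Taylor expansion and the action of the maximal torus}

The full dual $M^*$ is a $\fg$-module under
$(X\xi)(w)=-(-1)^{|X||\xi|}\xi(Xw)$. It contains the submodule
$M^\vee=\bigoplus_{\sigma\in Q^+}(M_{\lambda-\sigma})^*$. Let
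$v^*\in(M_\lambda)^*$ be dual to $v$, let $M'$ be the largest proper
submodule of $M$, and put
\[
\pi_{-\lambda}=\{\xi\in M^\vee\mid \xi(M')=0\}.
\]
The weight spaces of $M$ are finite dimensional, so taking annihilators
is an inclusion reversing bijection between the submodules of $M$ and
those of $M^\vee$. Hence $\pi_{-\lambda}$ is irreducible and equals
$\cU(\fg)v^*$. The vector $v^*$ has weight $-\lambda$ and is killed by
$\fn^-$, so $\pi_{-\lambda}$ is the irreducible module of lowest weight
$-\lambda$.

For a connected open set $O$ containing $1$, define
\[
j\colon\cL(O)\longrightarrow M^*,\qquad (jf)(w)=f(w)(1).
\]

\begin{lemma}\label{taylor}
The map $j$ is an injective homomorphism of $\fg$-modules. A section
$f$ vanishes on a submodule of $M$ if and only if $jf$ does.
\end{lemma}

\begin{proof}
Equivariance is \eqref{act} at $g=1$. The left invariant derivatives of
the holomorphic function $f(w)$ at $1$ are the numbers $(jf)(uw)$,
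$u\in\cU(\fg_0)$. Since $O$ is connected, this gives the second
assertion. Applied to $M$ itself, it gives injectivity.
\end{proof}

We shall use the Peter--Weyl theorem in the following form
\cite[\S4.4]{Wa}: in a continuous representation of a compact group on
a Fr\'echet space, the vectors lying in finite dimensional invariant
subspaces form a dense, completely reducible submodule.

\begin{lemma}\label{finite}
Let $E\subset\cL(\Omega)$ be a closed $K_r$-stable subspace, and let
$E^0$ be its space of $K_r$-finite vectors.
\begin{enumerate}
\item For $f\in E$ and $\sigma\in Q^+$, the component of $jf$ in
$(M_{\lambda-\sigma})^*$ belongs to $j(E)$.
\item $E^0=E\cap j^{-1}(M^\vee)$. This space is dense in $E$, and is a
direct sum of irreducible $K_r$-modules with finite multiplicities.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The simple roots are a basis of $\fh^*$ and are imaginary on
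$\fh_r$, so
\[
T=\fh_r/\{H\in\fh_r\mid\alpha(H)\in2\pi i\Z\text{ for all }\alpha\in P\}
\]
is a compact torus. Put $\tau(H)=e^{\lambda(H)}\ell(\exp H)$ for
$H\in\fh_r$. If $w\in M_{\lambda-\sigma}$, then
$D_H(f(w))=(\lambda-\sigma)(H)f(w)$, and therefore
\begin{equation}\label{torus}
(j\tau(H)f)(w)=e^{\lambda(H)}f(w)(\exp(-H))=e^{\sigma(H)}(jf)(w).
\end{equation}
As $j$ is injective, $\tau$ descends to a continuous representation of
$T$. The operator $p_\sigma=\int_Te^{-\sigma(H)}\tau(H)\,dH$, with
normalized Haar measure, is continuous and preserves $E$. By
\eqref{torus}, $jp_\sigma f$ is the required component. In particular
$p_\sigma E$ is finite dimensional.

(2) We have $K_r=K'\exp\fh_r$, where the commutator subgroup $K'$ is
compact by Weyl's theorem. The torus $T$ acts on $K'$ by conjugation.
The operators $\ell(k)\tau(H)$ form a continuous representation of the
compact group $K'\rtimes T$, with the same invariant subspaces as
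$K_r$. (So it does not matter whether the center of $K_r$ is compact.)
By Peter--Weyl, $E^0$ is dense in $E$ and completely reducible.

A vector of $E^0$ is a finite sum of eigenvectors of $T$, so
$j(E^0)\subset M^\vee$ by \eqref{torus}. On the other hand,
$p_\sigma E^0$ is contained in $E^0$ and is dense in the finite
dimensional space $p_\sigma E$. Hence $p_\sigma E\subset E^0$. Any
$f\in E$ with $jf\in M^\vee$ is the finite sum of its $p_\sigma f$, so
it lies in $E^0$. The multiplicities are finite because the weight
spaces $p_\sigma E$ are finite dimensional.
\end{proof}

\subsection{The geometric realization}

\begin{proof}[Proof of Theorem \ref{B}, (1)--(4)]
(1) Let $f\in\cL(\Omega)$ have $\red f\ne0$. By equivariance under
$\red{B^+}$, the function $\red f$ is nonzero at some point of
$\red{G_r}$. After translating and rescaling, $(jf)(v)=\red f(1)=1$.
Lemma \ref{finite}(1) gives $\psi\in\cL(\Omega)$ with $j\psi=v^*$.

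The section $1^\sim$ is killed by $\ell(\fn^-)$ and has value $1$ at
the identity. Thus $j1^\sim$ vanishes on $\fn^-M$ and equals $v^*$ too.
By Lemma \ref{taylor}, $\psi=1^\sim$ on the component of
$\Omega\cap\red\Gamma$ containing $1$.

(2) Put
\[
E=\{f\in\cL(\Omega)\mid f(M')=0\}.
\]
This subspace is closed and graded, and it is stable under $\red{G_r}$
and $\fg$ by \eqref{act}. So it is a Fr\'echet $G_r$-supermodule. By
Lemmas \ref{taylor} and \ref{finite}(2),
\[
E^0=j^{-1}(\pi_{-\lambda})=j^{-1}\big(\cU(\fg)v^*\big)
=\ell(\cU(\fg))\psi .
\]
This space has finite $K_r$-multiplicities and is dense in $E$. In
particular $E=F^{11}$.

By (1), $\ell(u)\psi$ continues $\ell(u)1^\sim$ for every
$u\in\cU(\fg)$, which identifies $E^0$ with $\cP^\sim_\lambda$. To see
that $f=\ell(u)1^\sim$ is polynomial, we may assume that $u$ has a
weight $\sigma$. Then $f$ has weight $-\lambda+\sigma$, which means
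that $f(a^{-1}na)=e^{\sigma(H)}f(n)$ on $N^-$ for $a=\exp H$,
$H\in\fh$. In the coordinates $n=\exp\sum_{\alpha\in P}t_\alpha
y_\alpha$, this conjugation multiplies $t_\alpha$ by $e^{\alpha(H)}$.
So the Taylor series of $f|_{N^-}$ involves only the finitely many
monomials $\prod t_\alpha^{r_\alpha}$ with
$\sum r_\alpha\alpha=\sigma$.

(3) The map $j$ is an isomorphism of $E^0$ onto $\pi_{-\lambda}$. The
vector $\psi$ generates a finite dimensional $\fk$-module of lowest
weight $-\lambda$, so $\lambda(H_\alpha)\in\Z_{\ge0}$ for
$\alpha\in P_k$.

(4) The module $E^0$ is irreducible, and it is a Harish-Chandra
supermodule by Lemma \ref{finite}(2). A lowest weight for $P$ is a
highest weight for $-P$.
\end{proof}

\subsection{Harish-Chandra decomposition and existence of sections}

The subalgebras $\fp_0^\pm$ are abelian, because
$[\fp_0,\fp_0]\subset\fk$ commutes with $Z$. We use the ordinary
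Harish-Chandra decomposition (\cite{HC}, \cite[Theorem 7.129]{Kn}): the
map
\[
\fp_0^-\times K\times\fp_0^+\longrightarrow\red G,\qquad
(Y,k,X)\longmapsto\exp(Y)\,k\exp(X),
\]
is biholomorphic onto an open set $\Omega'$ containing $\red{G_r}$.
This is usually stated for semisimple groups. The center of $\red G$
and the factors that are compact in $\red{G_r}$ lie in $K$, and do not
affect it. Since $\red{B^+}$ lies in the subgroup $K\exp\fp_0^+$, we
have $\Omega\subset\Omega'$.

The next proposition is the converse part of Theorem \ref{B}, and so
completes its proof.

\begin{proposition}
If $\lambda(H_\alpha)\in\Z_{\ge0}$ for $\alpha\in P_k$ and $F$
integrates to $K$, then there is $f\in\cL(\Omega)$ with $\red f(1)=1$.
\end{proposition}

\begin{proof}
The group $K$ acts holomorphically on each level of
$U^\lambda=\cU(\fp^-)\otimes F$, and this action integrates that of
$\fk$. For $X\in\fp_0^+$ the operator $e^X$ is defined on $U^\lambda$,
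since $X$ lowers the level. For $Y\in\fp_0^-$ the operator $e^Y$ is
defined on the $\fg$-module $\widehat U=\prod_dU^\lambda[d]$, since $Y$
raises it. For $g=\exp(Y)\,k\exp(X)\in\Omega'$ and $w\in U^\lambda$,
put
\[
\Pi(g)=e^Yke^X\colon U^\lambda\longrightarrow\widehat U,\qquad
f(w)(g)=v^*\big(\Pi(g)w\big),
\]
where $v^*$ takes the coefficient of the highest weight vector. Only
finitely many terms contribute, so $f(w)$ is holomorphic.

Each of the three factors $s$ of $g$ satisfies
$\Pi(s)W=(\Ad(s)W)\Pi(s)$ for $W\in\fg$. Differentiate along a curve
$g(t)$, level by level, using that $\fp_0^\pm$ are abelian:
\begin{align*}
\frac{d}{dt}\Pi(g)w
&=e^Y\big(\dot Y\,ke^X+k\,(k^{-1}\dot k)\,e^X+ke^X\dot X\big)w\\
&=\Pi(g)\big(\Ad(k\exp X)^{-1}\dot Y
 +\Ad(\exp X)^{-1}(k^{-1}\dot k)+\dot X\big)w\\
&=\Pi(g)\,(g^{-1}\dot g)\,w .
\end{align*}
For the curve $g\exp(tW)$, $W\in\fg_0$, this reads $D_W(f(w))=f(Ww)$.
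Composing $f$ with $M\to U^\lambda$ and restricting to $\Omega$, we
obtain an element of $\cL(\Omega)$ with $\red f(1)=v^*(v)=1$.
\end{proof}

\end{document}
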